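# A short existence proof for a polymer fluid interacting with a nonlinear Koiter shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breit and Mensah proved that the incompressible Navier–Stokes–Fokker–Planck system, coupled to a nonlinear Koiter shell, has a finite energy weak solution until the geometry degenerates. We prove their theorem by passing to the limit in one sequence of ordinary differential equations. The proof needs no decoupling, no fixed point argument, no maximum principle, and no regularity of the shell beyond the energy bound. The main observation is that the Koiter equation is semilinear in the volume swept by the shell.

## 1. Introduction

### Known results

Weak solutions for a viscous incompressible fluid coupled to an elastic plate were constructed by Chambolle, Desjardins, Esteban and Grandmont [6]. Lengeler and Růžička [8] treated linear Koiter shells. Muha and Schwarzacher [11] treated nonlinear ones, by proving an additional $L^2_tH^{2+s}_y$ estimate for the displacement. For polymer fluids with centre-of-mass diffusion in a fixed domain, see Barrett and Süli [1] and Bulíček, Málek and Süli [4].

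The theorem for the full system is due to Breit and Mensah [3], and I know of no other proof. They solve the Fokker–Planck equation through three successive limits, and bound the number density using renormalised solutions. They then solve a linearised fluid–shell problem and couple the two by a set-valued fixed point theorem. A final limit removes mollifiers and a tenth-order regularisation. It uses the fractional estimate of [11] and the compactness method of [8].

Two recent papers simplify parts of this approach in related problems. Mîndrilă and Roy [10] give a more direct proof of strong $L^2_tH^2_y$ convergence of the displacement, for Navier slip. Mîndrilă [9] needs only one fixed point, at the Galerkin level, for time-periodic flat plates.

### What is new

We prove the theorem of [3] in full, from four ingredients.

1. **The swept volume.** In this variable the leading part of the Koiter energy is quadratic with fixed coefficients. The elastic force is then *weakly* continuous on the natural test functions (Lemma 1). Strong convergence of second derivatives, which [3, 10, 11] establish, is unnecessary.
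2. **One ODE.** The Galerkin velocity is a combination of fixed solenoidal fields, each switched off when it does not fit the current domain. The kinematic condition holds exactly, and the domain is never transformed.
3. **One entropy variable.** It gives positivity, the bound on the number density and the entropy inequality at the Galerkin level. Neither the drag term nor the Maxwellian is modified.
4. **Compactness at fixed times.** One short argument treats the fluid, the shell and the polymers.

The proof also allows initial densities of merely finite entropy, and gives the energy inequality with constant one. It does not give the additional regularity of [11], which is not part of the theorem.

Several ideas are borrowed. Solenoidal extension along normals and pushing solenoidal fields inwards come from [6, 8, 11]. Enforcing bounds through entropy variables is the method of [5, 7], used in Galerkin form in [2]. The cancellation between drag and stress is classical; see [1]. No result of these papers is used. We rely only on textbook analysis, chiefly the theorems of Carathéodory, Arzelà–Ascoli, Rellich, Dunford–Pettis and Vitali.

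## 2. The theorem

### Geometry and shell

Let $\omega=\mathbb R^2/\mathbb Z^2$. Let $\Omega\subset\mathbb R^3$ be a bounded domain whose boundary is parametrised by a smooth embedding $\varphi$ of $\omega$, with outer unit normal $\nu=\partial_1\varphi\times\partial_2\varphi/|\partial_1\varphi\times\partial_2\varphi|$. Let $L>0$ be any number such that
$$\Lambda(y,s)=\varphi(y)+s\nu(y)$$
is a diffeomorphism of $\omega\times(-L,L)$ onto the tube $\{\operatorname{dist}(x,\partial\Omega)<L\}$. We use $(y,s)$ as coordinates in the tube. The Jacobian $J=\det(\partial_1\Lambda,\partial_2\Lambda,\nu)$ is positive there and is a polynomial in $s$. Let $D$ be the union of $\Omega$ and the tube.

A *profile* is a function $\eta\in C(\omega)$ with $\|\eta\|_\infty<L$. Put
$$\Omega_\eta=D\setminus\{s\ge\eta(y)\},\qquad \varphi_\eta=\varphi+\eta\nu,\qquad J_\eta(y)=J(y,\eta(y)).$$
The trace of $v\in H^1(\Omega_\eta)$ is $\operatorname{tr}_\eta v(y)=\lim_{s\uparrow\eta(y)}v(y,s)$, which exists for almost every $y$.

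For $\eta\in H^2(\omega)$ let $\nu_\eta=\partial_1\varphi_\eta\times\partial_2\varphi_\eta$. The Koiter energy is
$$K(\eta)=\frac{h_0}2\int_\omega\mathbb CG:G+\frac{h_0^3}6\int_\omega\mathbb CR:R,$$
$$G_{ij}=\partial_i\varphi_\eta\cdot\partial_j\varphi_\eta-\partial_i\varphi\cdot\partial_j\varphi,\qquad R_{ij}=J_0^{-1}\,\partial_{ij}\varphi_\eta\cdot\nu_\eta-\partial_{ij}\varphi\cdot\nu .$$
Here $h_0>0$, and the elasticity tensor $\mathbb C(y)$ is bounded, symmetric and uniformly positive definite on symmetric matrices.

Let $\mathcal H(\eta)$ be the space of pairs $(v,\xi)\in L^2(D;\mathbb R^3)\times L^2(\omega)$ such that $v=0$ outside $\Omega_\eta$ and
$$\int_{\Omega_\eta}v\cdot\nabla h=\int_\omega J_\eta\,\xi\;h\circ\varphi_\eta\qquad\text{for all }h\in C^\infty(\mathbb R^3).\tag{1}$$
This says that $v$ is solenoidal in $\Omega_\eta$ and has the same normal trace as $\xi\nu$.

### Polymers

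Let $B=B_1\times\dots\times B_r$, where each $B_i\subset\mathbb R^3$ is bounded, open and convex. The Maxwellian $M\in C(\overline B)$ is positive in $B$ and has integral one. Write $\langle h\rangle=\int_BMh\,dq$, and $L^p_M$ for Lebesgue spaces with weight $M$.

The unknown $\psi(t,x,q)$ is the polymer density divided by $M$, called $\widehat\psi$ in [3]. The number density and the extra stress are
$$\Xi=\langle\psi\rangle,\qquad \mathbb T=\mathbb S-(k\Xi+\eth\,\Xi^2)I,\qquad \mathbb S=k\sum_i\langle\nabla_{q_i}\psi\otimes q_i\rangle .$$
The constants $\mu,\varepsilon,k,\lambda$ are positive and $\eth\ge0$. Let $\mathbf A$ be the matrix with blocks $A_{ij}I/(4\lambda)$, where $(A_{ij})$ is the symmetric positive definite Rouse matrix. Let $(\nabla u)q=((\nabla u)q_i)_i$ and $\mathcal F(z)=z\log z+e^{-1}\ge0$.

A dot denotes a time derivative. For a triple $(u,\psi,\eta)$ at time $t$, define
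$$\mathcal E=\int_{\Omega_\eta}\Big(\tfrac12|u|^2+k\langle\mathcal F(\psi)\rangle+\tfrac12\Xi^2\Big)+\tfrac12\int_\omega\dot\eta^2+K(\eta),$$
$$\mathcal D=\int_{\Omega_\eta}\Big(\mu|\nabla u|^2+\varepsilon|\nabla\Xi|^2+4k\big\langle\varepsilon|\nabla_x\sqrt\psi|^2+\mathbf A\nabla_q\sqrt\psi\cdot\nabla_q\sqrt\psi\big\rangle\Big).$$
For a test function $p(x,q)$, define
$$\pi_t(p)=\int_{\Omega_\eta}\langle\psi p\rangle,\qquad 
\Gamma_t(p)=\int_{\Omega_\eta}\big\langle(\psi u-\varepsilon\nabla_x\psi)\cdot\nabla_xp+(\psi(\nabla u)q-\mathbf A\nabla_q\psi)\cdot\nabla_qp\big\rangle .$$

**Theorem.** *Let $f\in L^2_{\rm loc}([0,\infty);L^2(D))$ and $g\in L^2_{\rm loc}([0,\infty);L^2(\omega))$. Let $\eta_0\in H^2(\omega)$ be a profile and let $(u_0,\eta_1)\in\mathcal H(\eta_0)$. Let $\psi_0\ge0$ satisfy*
$$\mathcal F(\psi_0)\in L^1_M(\Omega_{\eta_0}\times B),\qquad \rho:=\|\langle\psi_0\rangle\|_\infty<\infty .$$
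*Then there are $T_*\in(0,\infty]$ and a triple $(u,\psi,\eta)$ on $[0,T_*)$ such that either $T_*=\infty$ or $\|\eta(t)\|_\infty\to L$ as $t\uparrow T_*$. The functions $(u,\psi,\eta,\dot\eta)$ have representatives defined at every time and equal to $(u_0,\psi_0,\eta_0,\eta_1)$ at $t=0$. For every $T<T_*$ the following hold, with $Q=\{(t,x):0<t<T,\ x\in\Omega_{\eta(t)}\}$.*

**(a)** *We have $\eta\in L^\infty(0,T;H^2)\cap W^{1,\infty}(0,T;L^2)$ and $\max_{[0,T]\times\omega}|\eta|<L$. Also $\mathcal E\in L^\infty(0,T)$, $\nabla u,\nabla\Xi\in L^2(Q)$, $\nabla_{x,q}\sqrt\psi\in L^2_M(Q\times B)$, and almost everywhere*
$$\operatorname{div}u=0,\qquad \operatorname{tr}_\eta u=\dot\eta\,\nu,\qquad \psi\ge0,\qquad \Xi\le\rho .$$

**(b)** *If $X\in C^\infty([0,T]\times D;\mathbb R^3)$ is solenoidal in $Q$ and $X\circ\varphi_\eta=\phi\nu$ for a scalar function $\phi$, then*
$$\begin{aligned}\Big[\int_{\Omega_\eta}u\cdot X+\int_\omega\dot\eta\phi\Big]_0^T={}&\int_Q\big(u\cdot\partial_tX+(u\otimes u-\mu\nabla u-\mathbb T):\nabla X+f\cdot X\big)\\&+\int_0^T\Big(\int_\omega(\dot\eta\dot\phi+g\phi)-K'(\eta)\phi\Big)dt .\end{aligned}$$

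**(c)** *If $p\in C^\infty([0,T]\times\mathbb R^3\times\overline B)$, then*
$$[\pi_t(p)]_0^T=\int_0^T\big(\pi_t(\partial_tp)+\Gamma_t(p)\big)\,dt.$$

**(d)** *The energy inequality holds:*
$$\mathcal E(T)+\int_0^T\mathcal D\le\mathcal E(0)+\int_Qf\cdot u+\int_0^T\!\!\int_\omega g\dot\eta .$$

### This contains the main theorem of [3]

*Data and test functions.* In [3], $\psi_0\in L^2_M$, which implies finite entropy. Forces given on a finite interval can be extended by zero. Condition (1) is the compatibility condition of [3], with $\gamma(\eta)=J_\eta/J_0$. It can even be dropped: projecting $(u_0,\eta_1)$ orthogonally onto $\mathcal H(\eta_0)$ does not change (b) or increase $\mathcal E(0)$. Unlike [3], we do not require $\phi$ to be smooth.

*Energy.* By (d) and Gronwall's lemma,
$$\mathcal E(T)+\int_0^T\mathcal D\le e^T\Big(\mathcal E(0)+\tfrac12\|f\|_{L^2(Q)}^2+\tfrac12\|g\|^2_{L^2((0,T)\times\omega)}\Big).$$
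Together with $\Xi\le\rho$, this gives the energy estimate of [3], in which $\|\Xi\|_\infty^2$ replaces $\frac12\int\Xi^2$.

*Stress.* We use the gradient form of $\mathbb T$, as the proof in [3] does. There $M$ is also locally Lipschitz, vanishes on $\partial B$, and satisfies $\nabla_{q_i}M=-MU_i'q_i$. Integration by parts against $(M-\delta)_+q_i$ then gives Kramers' form:
$$\langle\nabla_{q_i}\psi\otimes q_i\rangle+\Xi I=\lim_{\delta\downarrow0}\int_{\{M>\delta\}}M\psi\,U_i'\,q_i\otimes q_i\,dq .$$
For increasing potentials $U_i$, taking the trace shows that the integral over $B$ converges absolutely.

## 3. Two lemmas

For a profile $\eta\in H^2$ and a field $Y\in C^1(D)$,
$$\int_{\Omega_\eta}\operatorname{div}Y=\int_\omega(Y\circ\varphi_\eta)\cdot\nu_\eta,\qquad \nu\cdot\nu_\eta=J_\eta .\tag{2}$$
The first identity is Gauss' theorem for smooth $\eta$, and both sides are continuous in $\eta\in H^2$. The second follows from $\partial_i\varphi_\eta=(\partial_i\Lambda)(\cdot,\eta)+\partial_i\eta\,\nu$.

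### The Koiter energy in the volume variable

Define the swept volume by
$$V(\eta)(y)=\int_0^{\eta(y)}J(y,s)\,ds,\qquad\text{so that}\qquad V'(\eta)\phi=J_\eta\phi .$$

**Lemma 1.** *The energy $K$ is smooth on $H^2(\omega)$. For profiles in $H^2$ bounded in modulus by $\ell<L$, the following hold.*

*(i) $\|\eta\|_{W^{1,4}}^4\le C(1+K(\eta))$ with $C$ independent of $\ell$, and $\|\eta\|_{H^2}^2\le C_\ell(1+K(\eta))$.*

*(ii) $|K'(\eta)(b/J_\eta)|\le C(\ell,\|\eta\|_{H^2})\,\|b\|_{H^2}$ for $b\in H^2$.*

*(iii) If $\eta_n\rightharpoonup\eta$ weakly in $H^2$, then $K(\eta)\le\liminf K(\eta_n)$, and for every $b\in H^2$*
$$K'(\eta_n)(b/J_{\eta_n})\to K'(\eta)(b/J_\eta).$$

*Proof.* Call an expression *lower order* if it is a polynomial in $(\eta,\nabla\eta)$ with smooth coefficients and has degree at most two in $\nabla\eta$. Since $W^{1,4}\subset L^\infty$, such an expression is a continuous polynomial map $W^{1,4}\to L^2$. The tensor $G$ is lower order.

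Because $\nu\times\nu=0$, the vector $\nu_\eta$ is affine in $\nabla\eta$. So is $\partial_{ij}\varphi_\eta-\partial_{ij}\eta\,\nu$. By (2), $J_0R-J_\eta\nabla^2\eta$ is therefore lower order. By the chain rule, so is $\nabla^2V(\eta)-J_\eta\nabla^2\eta$. Hence there is a lower order $P$ with
$$R(\eta)=J_0^{-1}\nabla^2V(\eta)+P(\eta),\qquad R'(\eta)\frac b{J_\eta}=J_0^{-1}\nabla^2b+P'(\eta)\frac b{J_\eta}.\tag{3}$$

Since $H^2$ is an algebra, $K$ is a continuous polynomial on $H^2$. This gives smoothness and (ii).

For $|\eta|<L$ we have $G=\nabla\eta\otimes\nabla\eta+O(1)$ and $J_0R=J_\eta\nabla^2\eta+O(1+|\nabla\eta|^2)$. As $J_\eta\ge c_\ell>0$, (i) follows.

In (iii), compact embedding gives $\eta_n\to\eta$ and $b/J_{\eta_n}\to b/J_\eta$ in $W^{1,4}$. Thus $G$, $P$ and their variations converge strongly in $L^2$. By (3), $R(\eta_n)$ converges weakly in $L^2$, while $R'(\eta_n)(b/J_{\eta_n})$ converges strongly. Both claims follow. ∎

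### Admissible fields

In the tube,
$$\operatorname{div}\big(J^{-1}(Y^1\partial_1\Lambda+Y^2\partial_2\Lambda+Y^3\nu)\big)=J^{-1}(\partial_1Y^1+\partial_2Y^2+\partial_sY^3).\tag{4}$$
In particular, $b(y)\nu/J$ is solenoidal. For a profile $\eta$, let $\mathcal X(\eta)$ be the space of solenoidal fields $X\in C^\infty(D)$ such that, for some $\sigma>0$,
$$X=b_X(y)\,\nu/J\qquad\text{on }\{s>\eta(y)-\sigma\}.$$
The smooth function $b_X$ is determined by $X$. If $\zeta\le\eta$, then $\mathcal X(\zeta)\subset\mathcal X(\eta)$. The trace of $X\in\mathcal X(\eta)$ is $(b_X/J_\eta)\nu$, which is the form required by Lemma 1. Write
$$\iota_\eta X=(1_{\Omega_\eta}X,\ b_X/J_\eta).$$

**Lemma 2.** *(i) For a profile $\eta\in H^2$, the set $\iota_\eta\mathcal X(\eta)$ is a dense subspace of $\mathcal H(\eta)$.*

*(ii) Let $\eta$ be as in (a) and $(X,\phi)$ as in (b). There are $X^i\in C^\infty([0,T]\times D)$ and $\sigma_i>0$, with $X^i(t)\in\mathcal X(\eta(t)-\sigma_i)$ for all $t$, such that*

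- *$X^i\to X$ uniformly on $\overline Q$ and in $H^1(Q)$;*
- *$b_{X^i}\to J_\eta\phi$ uniformly and in $L^2(0,T;H^2)\cap H^1(0,T;L^2)$.*

*Proof.* Fix $\ell$ with $\max|\eta|<\ell<L$. We use two operations that depend only on $\ell$.

*Extension.* Let $\chi(s)$ be smooth, equal to $1$ for $s\ge-\ell$ and to $0$ near $-L$. For $b$ of mean zero on $\omega$, put
$$Eb=J^{-1}\Big(\chi\,b\,\nu-\chi'\sum_{\alpha=1}^2(\partial_\alpha\Delta^{-1}b)\,\partial_\alpha\Lambda\Big)$$
in the tube, and $Eb=0$ elsewhere in $D$. Here $\Delta$ is the Laplacian of the flat torus. By (4), $Eb$ is solenoidal, and it equals $b\nu/J$ for $s\ge-\ell$. As a map into fields on $\Omega_\ell$, the operator $E$ is bounded in $L^2$, in $H^1$ and in the uniform norm, because $\nabla\Delta^{-1}$ is convolution with an integrable kernel.

*Pushing inwards.* Let $\beta\in C_c^\infty(-L,L)$ equal $1$ on $[-\ell,\ell]$. For small $\sigma>0$, the map $\Theta_\sigma(x)=x+\sigma\beta(s)\nu(y)$ is a diffeomorphism of $\mathbb R^3$. Suppose $Z$ is solenoidal in $\mathbb R^3$ and vanishes outside $\Omega_\eta$. Its Piola transform
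$$Z^\sigma=\det(\nabla\Theta_\sigma)\,(\nabla\Theta_\sigma)^{-1}\,Z\circ\Theta_\sigma$$
is solenoidal and vanishes outside $\Omega_{\eta-\sigma}$. As $\sigma\to0$, it converges to $Z$ in each of the spaces $L^2$, $H^1$, $C^0$ to which $Z$ belongs. Mollifying $Z^\sigma$ approximates $Z$ by smooth solenoidal fields compactly supported in $\Omega_\eta$.

(i) The inclusion follows from (2) with $Y=hX$. Let $(v,\xi)\in\mathcal H(\eta)$. Taking $h=1$ in (1) shows that $b=J_\eta\xi$ has mean zero. Choose smooth $b^i\to b$ in $L^2$, of mean zero. Then $\iota_\eta Eb^i\to(1_{\Omega_\eta}Eb,\xi)$, so this pair also satisfies (1). Hence $Z=v-1_{\Omega_\eta}Eb$ is solenoidal in $\mathbb R^3$. Approximate it by fields $Z^i$ as above. Then $\iota_\eta(Eb^i+Z^i)\to(v,\xi)$.

(ii) The function $b=J_\eta\phi$ is a smooth function of $(t,y,\eta)$. Like $\eta$, it therefore lies in $L^\infty H^2\cap W^{1,\infty}L^2\subset C([0,T]\times\omega)$. By (2), it has mean zero at every time.

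The field $X-Eb$ is continuous, belongs to $H^1(Q)$, and vanishes on the lateral boundary of $Q$. Its zero extension $Z$ is therefore continuous and belongs to $H^1((0,T)\times\mathbb R^3)$, with derivatives vanishing outside $Q$. To see this, apply $z\mapsto(|z|-\delta)_+\operatorname{sgn}z$ to each component and let $\delta\to0$. In particular, $Z$ is solenoidal.

Push $Z$ inwards. Then mollify it and $b$ in space and time, after even reflection at $t=0$ and $t=T$. Since $\eta$ is uniformly continuous, a small mollification radius keeps the support of the resulting $Z^i$ away from the lateral boundary. The fields $X^i=Eb^i+Z^i$ have the stated properties. ∎

## 4. The ordinary differential equation

### Test fields

Fix a countable, uniformly dense set $\mathcal Z$ of profiles. For each $\zeta\in\mathcal Z$, choose a countable subset of $\mathcal X(\zeta)$ that is dense in the separable metrisable topology of $C^\infty(D)$. Enumerate all resulting pairs as $(X_j,\zeta_j)$, and put $b_j=b_{X_j}$.

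Every $X\in\mathcal X(\eta)$ lies in $\mathcal X(\zeta)$ for some $\zeta\in\mathcal Z$ with $\zeta<\eta$. By Lemma 2(i), for every profile $\eta\in H^2$,
$$\{\iota_\eta X_j:\ \zeta_j<\eta\}\quad\text{is dense in }\mathcal H(\eta).\tag{5}$$
Let $(p_j)$ enumerate the polynomials in $(x,q)$ with rational coefficients.

### The entropy variable

Fix $n\ge1$ and put
$$\rho_n=\rho+\tfrac1n,\qquad \Phi_n(z)=\tfrac12z^2+\tfrac1n\big(\sqrt{\rho_n}-\sqrt{\rho_n-z}\big)\quad(0\le z<\rho_n).$$
Then $\Phi_n''\ge1$ and $0\le\Phi_n(z)-\frac12z^2\le C/n$. Also $\Phi_n'(z)\to\infty$ as $z\uparrow\rho_n$.

For each $w\in C(\overline D\times\overline B)$ there is exactly one function $\psi=\Psi_n(w)$ with
$$k\mathcal F'(\psi)+\Phi_n'(\Xi)=w,\qquad \psi>0,\qquad \Xi=\langle\psi\rangle<\rho_n.\tag{6}$$
Indeed, (6) is equivalent to
$$\Xi\,e^{\Phi_n'(\Xi)/k}=\langle e^{w/k-1}\rangle,\qquad \psi=e^{-\Phi_n'(\Xi)/k}\,e^{w/k-1},$$
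and $z\mapsto ze^{\Phi_n'(z)/k}$ is a diffeomorphism from $(0,\rho_n)$ onto $(0,\infty)$. These formulas show that $\Psi_n$ is continuous in the uniform norm. For polynomial $w$, they show that $\psi$ is smooth in $(x,q)$ and in the coefficients of $w$.

### Initial data

By (5), choose indices $i_n$ with $\zeta_{i_n}<\eta_0$ and $\iota_{\eta_0}X_{i_n}\to(u_0,\eta_1)$. Choose indices $j_n$ with
$$\Psi_n(p_{j_n})\to\psi_0,\qquad \mathcal F(\Psi_n(p_{j_n}))\to\mathcal F(\psi_0)\qquad\text{in }L^1_M(\Omega_{\eta_0}\times B).\tag{7}$$

To see that this is possible, fix $n$. Truncation approximates both $\psi_0$ and its entropy, so we may assume that $\psi_0$ is bounded. It then suffices to approximate $\psi_0$ in $L^2_M$. Take positive $h_i\in C(\overline D\times\overline B)$ converging to $\psi_0$ in $L^2_M(\Omega_{\eta_0}\times B)$, and multiply them by
$$\min\{1,(\rho+\tfrac1{2n})/\langle h_i\rangle\}.$$
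This factor tends to $1$ in measure on $\Omega_{\eta_0}$, so convergence is preserved. By (6), each product equals $\Psi_n(w)$ for a continuous $w$. Finally, approximate $w$ uniformly by some $p_j$.

### The system

Let $N=\max(n,i_n,j_n)$. Sums below run over $j\le N$. Let $\mathcal A$ be the open set of $a\in\mathbb R^N$ for which
$$V(\eta_a)=V(\eta_0)+\sum a_jb_j$$
defines a profile $\eta_a$. Since $J>0$, this profile is unique, and $a\mapsto\eta_a$ is smooth into $H^2$.

The relatively closed set $\{a\in\mathcal A:\eta_a\ge\zeta_j\}$ lies in the open set $\{a\in\mathcal A:X_j\in\mathcal X(\eta_a)\}$. Choose a smooth *switch* $\theta_j:\mathcal A\to[0,1]$ equal to $1$ on the first set and to $0$ outside the second.

The unknowns are $(a,c,d)(t)\in\mathcal A\times\mathbb R^N\times\mathbb R^N$. They determine
$$\eta=\eta_a,\qquad u=\sum\theta_j(a)c_jX_j\in\mathcal X(\eta),\qquad w=\sum d_jp_j,\qquad\psi=\Psi_n(w).$$
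Define the residuals of the two equations by
$$\mathcal R(X)=\int_{\Omega_\eta}\Big((\partial_tu+(u\cdot\nabla)u-f)\cdot X+(\mu\nabla u+\mathbb S):\nabla X\Big)+\int_\omega(\ddot\eta-g)\frac{b_X}{J_\eta}+K'(\eta)\frac{b_X}{J_\eta},$$
$$\mathcal S(p)=\int_{\Omega_\eta}\Big\langle(\partial_t\psi+u\cdot\nabla_x\psi)p+\varepsilon\nabla_x\psi\cdot\nabla_xp+(\mathbf A\nabla_q\psi-\psi(\nabla u)q)\cdot\nabla_qp\Big\rangle .$$
The approximate problem is
$$\boxed{\ \dot a_j=\theta_jc_j,\qquad \tfrac1n\dot c_j+\theta_j\mathcal R(X_j)=0,\qquad \tfrac1n\dot d_j+\mathcal S(p_j)=0\ }\tag{8}$$
for $j\le N$. Initially $a=0$, and $c$ and $d$ are the unit vectors with indices $i_n$ and $j_n$.

The first equation gives $J_\eta\dot\eta=\sum\theta_jc_jb_j=b_u$, that is,
$$u\circ\varphi_\eta=\dot\eta\,\nu.\tag{9}$$
After substituting for $\dot a$, the other equations are affine in $\dot c$ and $\dot d$ respectively. The matrix multiplying $\dot c$ is $I/n$ plus the Gram matrix of the pairs $\theta_j\iota_\eta X_j$. The matrix multiplying $\dot d$ is $I/n$ plus a matrix whose quadratic form at $\dot d$ is, by (6),
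$$\int_{\Omega_\eta}\langle\partial_t\psi\,\partial_tw\rangle=\int_{\Omega_\eta}\Big(k\big\langle|\partial_t\psi|^2/\psi\big\rangle+\Phi_n''(\Xi)|\partial_t\Xi|^2\Big)\ge0 .$$
Both matrices are therefore invertible. All coefficients are continuous in $(a,c,d)$, and the forcing terms have locally integrable bounds in time. Carathéodory's theorem gives a locally absolutely continuous solution on a maximal interval $[0,T_n)$.

### Energy

Differentiate $\int_{\Omega_\eta}h=\int_\Omega h+\int_\omega\int_0^\eta hJ\,ds\,dy$ and use (2) and (9). This gives the transport formula
$$\frac d{dt}\int_{\Omega_\eta}h=\int_{\Omega_\eta}\partial_th+\int_\omega J_\eta\dot\eta\;h\circ\varphi_\eta=\int_{\Omega_\eta}(\partial_th+u\cdot\nabla h).\tag{10}$$
Since $b_u/J_\eta=\dot\eta$, we obtain
$$\mathcal R(u)=\frac d{dt}\Big(\tfrac12\int_{\Omega_\eta}|u|^2+\tfrac12\int_\omega\dot\eta^2+K(\eta)\Big)+\int_{\Omega_\eta}\big(\mu|\nabla u|^2+\mathbb S:\nabla u-f\cdot u\big)-\int_\omega g\dot\eta .$$

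Put $H=k\langle\mathcal F(\psi)\rangle+\Phi_n(\Xi)$. By (6),
$$\nabla_{t,x}H=\langle w\nabla_{t,x}\psi\rangle,\qquad \nabla_xw=k\frac{\nabla_x\psi}\psi+\Phi_n''(\Xi)\nabla\Xi,\qquad \nabla_qw=k\frac{\nabla_q\psi}\psi .$$
Using (10) again,
$$\mathcal S(w)=\frac d{dt}\int_{\Omega_\eta}H+\int_{\Omega_\eta}\Big(\varepsilon\Phi_n''(\Xi)|\nabla\Xi|^2+k\Big\langle\frac{\varepsilon|\nabla_x\psi|^2+\mathbf A\nabla_q\psi\cdot\nabla_q\psi}{\psi}\Big\rangle-\mathbb S:\nabla u\Big).$$

From now on we attach the index $n$ to the approximate solution. Let $\mathcal D_n$ be its dissipation. Let $\mathcal E_n$ be its energy with $\Phi_n(\Xi)$ in place of $\frac12\Xi^2$, plus $(|c|^2+|d|^2)/(2n)$. Multiply the last two equations in (8) by $c_j$ and $d_j$, and sum. The stress terms cancel, and $\Phi_n''\ge1$ gives
$$\dot{\mathcal E}_n+\mathcal D_n\le\int_{\Omega_{\eta_n}}f\cdot u_n+\int_\omega g\dot\eta_n .\tag{11}$$

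By the choice of initial data and the bound $\Xi_n\le\rho+1$, the energies $\mathcal E_n(0)$ converge to the energy $\mathcal E(0)$ of the data. Gronwall's lemma yields
$$\mathcal E_n(t)+\int_0^t\mathcal D_n\le C_T\qquad\text{for }t<\min(T,T_n),\tag{12}$$
with $C_T$ independent of $n$. In particular, $c/n$ and $d/n$ are $O(n^{-1/2})$.

## 5. The limit

### Step 1. The existence time

By (12) and Lemma 1(i), $\eta_n$ is bounded in $W^{1,4}$ and $\dot\eta_n$ in $L^2$ on bounded time intervals. These bounds hold however close $\|\eta_n\|_\infty$ is to $L$. The compact embedding $W^{1,4}\subset C(\omega)$ gives
$$\|v\|_\infty\le\delta\|v\|_{W^{1,4}}+C_\delta\|v\|_{L^2}\qquad(\delta>0).$$
Hence the $\eta_n$ are uniformly equicontinuous in $(t,y)$ on bounded time intervals.

Suppose $T_n<\infty$. Then $c$, $d$ and $\dot a$ stay bounded, so by maximality $a(t)$ converges to a point outside $\mathcal A$. Thus $\|\eta_n(T_n)\|_\infty=L$. In this case, extend $\eta_n$ constantly in time beyond $T_n$.

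By Arzelà–Ascoli, a subsequence of $\eta_n$ converges locally uniformly on $[0,\infty)\times\omega$ to a function $\eta$. Let $T_*>0$ be the first time at which $\|\eta(t)\|_\infty=L$, or $\infty$ if there is none. This is the alternative in the theorem.

Let $T<T_*$. For large $n$ we have $|\eta_n|\le\ell<L$ on $[0,T]$, and hence $T_n>T$. By Lemma 1(i), $\eta_n$ is bounded in $L^\infty(0,T;H^2)$, and $\eta_n(t)\rightharpoonup\eta(t)$ in $H^2$ for every $t\le T$. Moreover $|\Omega_{\eta_n(t)}\triangle\Omega_{\eta(t)}|\to0$.

Henceforth $u_n$, $\psi_n$ and the gradients in $\mathcal D_n$ are restricted to $\Omega_{\eta_n}$ and then extended by zero. Put $U_n=(u_n,\dot\eta_n)\in\mathcal H(\eta_n)$.

### Step 2. Weak convergence at every time

Define
$$m_t(X)=\int_{\Omega_\eta}u\cdot X+\int_\omega\dot\eta\,\frac{b_X}{J_\eta},$$
$$\begin{aligned}F_t(X)={}&\int_{\Omega_\eta}\Big((f-(u\cdot\nabla)u)\cdot X-(\mu\nabla u+\mathbb S):\nabla X\Big)\\&+\int_\omega\Big(\dot\eta^2\Big(1-\frac{(\partial_sJ)(\cdot,\eta)}{J_\eta^2}\Big)+\frac g{J_\eta}\Big)b_X-K'(\eta)\frac{b_X}{J_\eta}.\end{aligned}$$
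A superscript $n$ means evaluation at the $n$-th approximate solution. For time-independent $X\in\mathcal X(\eta_n(t))$ and $p$, formula (10) gives
$$\mathcal R(X)=\frac d{dt}m^n_t(X)-F^n_t(X),\qquad\mathcal S(p)=\frac d{dt}\pi^n_t(p)-\Gamma^n_t(p).$$

Fix $j$, and let $I\subset[0,T]$ be a compact interval on which $\eta>\zeta_j$. For large $n$ we have $\theta_j=1$ on $I$. So (8) reads
$$\frac d{dt}\Big(m_t^n(X_j)+\frac{c_j}n\Big)=F_t^n(X_j)\ \text{ on }I,\qquad \frac d{dt}\Big(\pi_t^n(p_j)+\frac{d_j}n\Big)=\Gamma_t^n(p_j)\ \text{ on }[0,T].\tag{13}$$
By Cauchy–Schwarz,
$$\langle|\nabla_{x,q}\psi|\rangle\le2\,\Xi^{1/2}\big\langle|\nabla_{x,q}\sqrt\psi|^2\big\rangle^{1/2}.\tag{14}$$
With (12), Lemma 1(ii) and $\Xi_n\le\rho+1$, this bounds both right-hand sides in (13) by
$$C\big(1+\mathcal D_n^{1/2}+\|f(t)\|_{L^2}+\|g(t)\|_{L^2}\big),$$
which is bounded in $L^2(0,T)$. Apply Arzelà–Ascoli and a diagonal argument over countably many $j$, $I$ and $T$. Along one subsequence, for every $t<T_*$, all the numbers $\pi^n_t(p_j)$ converge, and $m^n_t(X_j)$ converges whenever $\zeta_j<\eta(t)$.

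Fix $t<T_*$. The sequence $U_n(t)$ is bounded in $L^2\times L^2$. Passing to the limit in (1) shows that its weak cluster points lie in $\mathcal H(\eta(t))$. Since $\iota_{\eta_n(t)}X_j\to\iota_{\eta(t)}X_j$ strongly, any two cluster points have the same inner products with the dense set (5). They therefore coincide.

Likewise, the entropy bound makes $\psi_n(t)$ uniformly integrable, hence relatively weakly compact in $L^1_M(D\times B)$. Its cluster points have the same polynomial moments, so they coincide. Thus
$$U_n(t)\rightharpoonup U(t)=:(u(t),\xi(t)),\qquad\psi_n(t)\rightharpoonup\psi(t)\qquad\text{for every }t<T_* .\tag{15}$$
The limits are measurable in $t$, being pointwise weak limits in separable spaces. They take the prescribed initial values, and satisfy $\operatorname{div}u=0$, $\psi\ge0$ and $\Xi\le\rho$. Passing to the limit in $\eta_n(t)=\eta_0+\int_0^t\dot\eta_n$ shows that $\xi$ represents $\dot\eta$.

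### Step 3. Strong convergence

**Claim.** *Fix $t\le T$. Along any subsequence on which $\mathcal D_n(t)$ is bounded, the convergences (15) are strong. If such a subsequence exists, then $\operatorname{tr}_\eta u=\xi\nu$ at time $t$.*

*Proof.* Every compact subset of $\Omega_\eta$ lies in $\Omega_{\eta_n}$ for large $n$, and $M$ is locally bounded below in $B$. So $\sqrt{\psi_n}$ is bounded in $H^1_{\rm loc}(\Omega_\eta\times B)$. By Rellich's theorem, every subsequence of $\psi_n$ has a further subsequence converging almost everywhere. Vitali's theorem and (15) give $\psi_n\to\psi$ in $L^1_M$.

Similarly, $u_n\to u$ in $L^2_{\rm loc}(\Omega_\eta)$, and $u\in H^1(\Omega_\eta)$. Near the boundary, integrate $\partial_su_n$ along normals and use (9). For small $\delta>0$ this gives
$$\int_\omega\ \sup_{\eta_n(y)-3\delta<s<\eta_n(y)}|u_n(y,s)-\dot\eta_n(y)\nu(y)|^2\,dy\le C\delta\|\nabla u_n\|_{L^2}^2\le C\delta.\tag{16}$$
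In particular, the integral of $|u_n|^2$ over $\Omega_{\eta_n}\setminus\Omega_{\eta_n-3\delta}$ is at most $C\delta$. Hence $u_n\to u$ in $L^2(D)$.

Now put
$$A_\delta v(y)=\frac1\delta\int_{\eta(y)-2\delta}^{\eta(y)-\delta}v(y,s)\,ds.$$
Once $\|\eta_n-\eta\|_\infty<\delta$, estimate (16) gives $\|A_\delta u_n-\dot\eta_n\nu\|_{L^2(\omega)}\le C\sqrt\delta$. For fixed $\delta$, we have $A_\delta u_n\to A_\delta u$ in $L^2(\omega)$. So $\dot\eta_n$ is a Cauchy sequence in $L^2(\omega)$, and $\|A_\delta u-\xi\nu\|_{L^2}\le C\sqrt\delta$. Letting $\delta\to0$ identifies the trace. ∎

By (12) and Fatou's lemma, $\liminf\mathcal D_n(t)<\infty$ for almost every $t$. This proves the trace condition in (a).

Next, the errors
$$e_n(t)=\|U_n(t)-U(t)\|^2_{L^2\times L^2}+\|\psi_n(t)-\psi(t)\|_{L^1_M}$$
are uniformly bounded on $[0,T]$. For each $\kappa>0$, the claim shows that $e_n1_{\{\mathcal D_n\le\kappa\}}\to0$ at every time. By (12), $|\{\mathcal D_n>\kappa\}|\le C/\kappa$. Dominated convergence gives $\limsup\int_0^Te_n\le C/\kappa$, and so $\int_0^Te_n\to0$. Since $\langle|\psi_n-\psi|\rangle\le2\rho+1$, we conclude that
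$$u_n\to u,\qquad\dot\eta_n\to\dot\eta,\qquad\langle|\psi_n-\psi|\rangle\to0\qquad\text{in }L^2\text{ of space and time}.\tag{17}$$
Also $\sqrt{\psi_n}\to\sqrt\psi$ in $L^2_M$, because $|\sqrt{\psi_n}-\sqrt\psi|^2\le|\psi_n-\psi|$.

### Step 4. The energy inequality

By (12), the zero extensions of $\nabla u_n$ and $\nabla\Xi_n$ are bounded in $L^2$, and those of $\nabla_{x,q}\sqrt{\psi_n}$ in $L^2_M$. Any weak cluster point vanishes outside $Q$. Inside $Q$ it is the corresponding gradient of the limit, as compactly supported test functions show. So these gradients converge weakly.

Integrate (11) over $(0,T)$. The right-hand side converges, and $\int_0^T\mathcal D$ is weakly lower semicontinuous. Moreover, $\mathcal E(T)\le\liminf\mathcal E_n(T)$ by (15), convexity and Lemma 1(iii). For the entropy term, use
$$\int_{\Omega_{\eta_n}}\langle\mathcal F(\psi_n)\rangle=\int_D\langle\mathcal F(\psi_n)\rangle-e^{-1}|D\setminus\Omega_{\eta_n}|.$$
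This proves (d) and completes (a).

### Step 5. The equations

By Steps 3 and 4,
$$\nabla_{x,q}\psi_n=2\sqrt{\psi_n}\,\nabla_{x,q}\sqrt{\psi_n}\rightharpoonup\nabla_{x,q}\psi\qquad\text{in }L^1_M.$$
This handles the polymer diffusion and stress terms in (13). By (14), the limit stress $\mathbb S$ lies in $L^2(Q)$. The terms $(u_n\cdot\nabla)u_n$, $\dot\eta_n^2$, $\psi_nu_n$ and $\psi_n\nabla u_n$ converge by (17), as products of a strongly and a weakly convergent factor. The elastic term converges by Lemma 1(ii), (iii) and dominated convergence.

We may therefore pass to the limit in the integrated form of (13). By density of the $X_j$ and $p_j$,
$$[m_t(X)]_{t_1}^{t_2}=\int_{t_1}^{t_2}F_t(X)\,dt,\qquad[\pi_t(p)]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Gamma_t(p)\,dt .\tag{18}$$
The second identity holds for all smooth $p(x,q)$. The first holds for all $X\in\mathcal X(\zeta)$, provided $\zeta\in\mathcal Z$ and $\zeta<\eta$ on $[t_1,t_2]$.

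For some $h\in L^1(0,T)$ we have
$$|F_t(X)|\le h(t)\|X\|_{C^2(\overline{\Omega_\ell})},\qquad|\Gamma_t(p)|\le h(t)\|p\|_{C^1(\overline D\times\overline B)}.$$
Thus $m_t$ and $\pi_t$ are absolutely continuous in the corresponding dual norms. Summing (18) over a partition and refining it gives the product rule for smooth time-dependent test functions. For $\pi_t$, this is (c).

To prove (b), take the fields $X^i$ of Lemma 2(ii). Split $[0,T]$ into finitely many compact intervals, on each of which $\eta-\sigma_i<\zeta<\eta$ for some $\zeta\in\mathcal Z$. Applying the product rule on each interval gives
$$[m_t(X^i)]_0^T=\int_0^T\big(m_t(\partial_tX^i)+F_t(X^i)\big)\,dt .$$
Let $i\to\infty$. The integrable functions $(u\cdot\nabla)u$ and $\dot\eta^2$, and the values at $t=0$ and $t=T$, are paired with uniformly convergent functions. The elastic term is controlled by Lemma 1(ii). All other terms are $L^2$ pairings. So the identity holds for $X$, with $b=J_\eta\phi$ in place of $b_X$. Since
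$$\dot\phi=\frac{\dot b}{J_\eta}-\frac{(\partial_sJ)(\cdot,\eta)}{J_\eta^2}\,\dot\eta\,b,$$
it reads
$$\begin{aligned}\Big[\int_{\Omega_\eta}u\cdot X+\int_\omega\dot\eta\phi\Big]_0^T={}&\int_Q\Big(u\cdot\partial_tX+(f-(u\cdot\nabla)u)\cdot X-(\mu\nabla u+\mathbb S):\nabla X\Big)\\&+\int_0^T\Big(\int_\omega\big(\dot\eta\dot\phi+J_\eta\dot\eta^2\phi+g\phi\big)-K'(\eta)\phi\Big)dt .\end{aligned}$$

Finally, apply (2) on $\Omega_{\eta_n}$ to $Y=(u_n\cdot X)u_n$, use (9), integrate in time and let $n\to\infty$. By (17) and Step 4,
$$\int_Q\big((u\cdot\nabla)u\cdot X+u\otimes u:\nabla X\big)=\int_0^T\!\!\int_\omega J_\eta\dot\eta^2\phi .$$
Substitute this into the previous identity. Since $\operatorname{div}X=0$ in $Q$, we have $\mathbb S:\nabla X=\mathbb T:\nabla X$ there. This gives (b) and completes the proof of the theorem. ∎
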